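\documentclass[a4paper,11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,linesnumbered,vlined]{algorithm2e}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\ceil}[1]{\left\lceil{#1}\right\rceil}
\newcommand{\floor}[1]{\left\lfloor{#1}\right\rfloor}
\newcommand{\abs}[1]{\left|{#1}\right|}
\newcommand{\BFS}{\textup{\texttt{BFS-Cycle}}}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\title{Subquadratic Girth Approximation by Counting Down}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the task of finding a short cycle in an unweighted, undirected graph
with $n$ nodes and girth $g$. Dahlgaard, Knudsen and St\"ockel [arXiv'17] proved
that, for every integer $k\ge2$, a cycle of length at most
$2\ceil{g/2}+2\ceil{\frac{g}{2(k-1)}}$ can be found deterministically in
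$O(n^{2-1/k}(\log n)^{1-1/k})$ time.

We give a short proof of this theorem which also removes the logarithmic factor.
The algorithm makes two passes over the nodes, in any order, and keeps one
counter. It needs no hitting set, no sorting and no binary search for the girth.
A separate short argument gives a deterministic version of the more general
trade-off of Roditty and Trabelsi [SWAT'26], valid for every girth.
\end{abstract}

\section{Introduction}
The \emph{girth} $g$ of a graph is the length of its shortest cycle. This paper
is about approximating the girth of an unweighted, undirected graph with $n$
nodes in less than quadratic time.

Itai and Rodeh~\cite{IR78} found a cycle of length at most $2\ceil{g/2}$ in
$O(n^2)$ time by running a breadth first search (BFS) from every node and
stopping each search at its first cycle. Lingas and Lundell~\cite{LL09} obtained
length $4\ceil{g/2}$ in $\tilde O(n^{3/2})$ expected time, and Roditty and
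Vassilevska Williams~\cite{RW12} obtained length $2\ceil{g/2}+2\ceil{g/4}$ in
$\tilde O(n^{5/3})$ time. Dahlgaard, Knudsen and
St\"ockel~\cite[Thm.~1]{DKS17} showed that these are the cases $k=2$ and $k=3$
of a trade-off with running time $O(n^{2-1/k}(\log n)^{1-1/k})$, whose
multiplicative error tends to $1$ as $k$ grows.

We know of two earlier routes to this trade-off. The original proof builds a
greedy hitting set for the sets of nearest neighbours of all nodes, and runs a
full search from each of its members. It then sorts the nodes by the growth of
their balls and rebuilds the graph in that order, with a short search after each
insertion. The second route is due to Kadria, Roditty, Sidford, Vassilevska
Williams and Zwick~\cite{KRSVZ22} and was extended by Roditty and
Trabelsi~\cite{RT26}. It guesses the girth, deletes balls that cannot meet a
cycle of the guessed length, and repeats the computation in a search over the
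guesses. It gives length $2\ceil{c\ceil{g/2}}$ in $\tilde O(n^{1+1/c})$ time for
fixed real $c$, with $1<c<2$ in~\cite{KRSVZ22} and, by a randomized algorithm,
any $c>1$ in~\cite{RT26}. These bounds assume that $g$ is polylogarithmic (we
quote~\cite{KRSVZ22} in the form given in~\cite{RT26}). Under that assumption,
$c=k/(k-1)$ recovers the trade-off of~\cite{DKS17} up to polylogarithmic
factors.

\subsection{Our contribution}
Our main contribution is a simpler proof of the following statement. It is
Theorem~1 of~\cite{DKS17} without the factor $(\log n)^{1-1/k}$ in the running
time.

\begin{theorem}\label{thm:main}
For every integer $k\ge2$ there is a deterministic algorithm which, given a
graph with $n$ nodes and unknown girth $g$, finds a cycle of length at most
$2\ceil{\frac g2}+2\ceil{\frac{g}{2(k-1)}}$ in $O(n^{2-1/k})$ time. The hidden
constant does not depend on $k$.
\end{theorem}

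The algorithm keeps a radius $t$, which starts at about $n^{1/k}$. Whenever it
meets a ball of radius $t$ and size at least $n^{1/k}$, it spends $O(n)$ time on
a search from the centre. If the search finds a short cycle then $t$ drops by
one, and otherwise the ball is deleted. Neither event can happen more than
$n^{1-1/k}$ times. Afterwards all balls are small, so we can afford a search
from every remaining node.

Three ingredients are borrowed. The search that stops at its first cycle is
from~\cite{IR78,LL09}. Deleting a ball whose surroundings form a tree is
from~\cite{KRSVZ22}, and it is also used in~\cite{RT26} to sparsify the graph
before searching from every node. Bounding the size of a large ball by a power
of the size of smaller balls is from~\cite{DKS17}. What we add is the rule that
decides between lowering $t$ and deleting the ball. It is chosen so that a step
can do harm only if its own search has just found a good enough cycle. Hence no
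step is ever undone. This one rule replaces the hitting set and the ordering
of~\cite{DKS17}, as well as the repeated runs of~\cite{KRSVZ22,RT26}.

The proof of Theorem~\ref{thm:main} is contained in Sections~\ref{sec:prelim}
and~\ref{sec:main} and relies on no outside result. As a supplement,
Section~\ref{sec:general} shows that the general trade-off has a short proof
too, if we accept a binary search.

\begin{theorem}\label{thm:general}
For every real $c>1$ there is a deterministic algorithm which, given a graph
with $n$ nodes and unknown girth $g$, finds a cycle of length at most
$2\ceil{c\ceil{g/2}}$ in $O(n^{1+1/c}\log n)$ time.
\end{theorem}

For integer $c$ this trade-off is already in~\cite{KRSVZ22}, and we claim no
simplification in that case. It implies the second result of~\cite{DKS17}, a
$2^k$-approximation in $O(n^{1+1/k}k\log n)$ expected time. For other $c$ it is
the trade-off of~\cite{RT26}, without randomization and without the assumption
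on $g$.

\subsection{Related work}
For graphs with $m$ edges and non-negative real weights, Kadria, Roditty and
Vassilevska Williams~\cite{KRV26} gave a randomized $\frac{2k}{3}$-approximation
in $\tilde O(m+n^{1+2/k})$ time, and Kadria~\cite{K26} made it deterministic.
The latter algorithm, like ours, lowers a search radius when it finds a cycle.
It does so in order to speed up the construction of a hierarchy of hitting sets.

\section{Preliminaries}\label{sec:prelim}
The input $G=(V,E)$ is a simple graph that contains a cycle and is given by
adjacency lists. Our algorithms delete nodes from it in place. We write $H$ for
the current graph, and all distances are measured in $H$. A deleted node is just
marked, and a list entry pointing to it is unlinked the first time a scan meets
that entry. Deletions thus cost $O(1)$ time per deleted node or edge.

Let $B(v,r)$ be the set of nodes within distance $r$ of $v$. As
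in~\cite{KRSVZ22}, let $F(v,r)$ be the graph on $B(v,r)$ formed by the edges that
have an endpoint at distance less than $r$ from $v$. This graph is connected,
and a BFS from $v$ scans all of its edges before any other edge.

The procedure $\BFS(v)$ runs a BFS from $v$ in $H$, stops at the first non-tree
edge, and returns the cycle that this edge closes in the BFS tree. If there is
no such edge, it returns nothing. All scanned edges but the last are tree edges,
so the time is linear in the number of visited nodes, and hence $O(n)$. The
variant $\BFS(v,y)$ gives up rather than visit more than $y$ nodes, and takes
$O(y)$ time. We need two standard facts~\cite{IR78,LL09,KRSVZ22}.

\begin{lemma}\label{lem:bfs}
\textup{(a)} If $F(v,r)$ is not a tree, then $\BFS(v)$ visits only nodes of
$B(v,r)$ and returns a cycle of length at most $2r$.

\textup{(b)} If a cycle $C$ of $H$ has length at most $2h$ and meets $B(v,t)$,
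then $F(v,h+t)$ contains $C$.
\end{lemma}
\begin{proof}
(a) The edges of $F(v,r)$ cannot all be tree edges, so the search stops at one
of them. Its endpoints have depth at most $r-1$ and at most $r$, so the cycle it
closes has length at most $2r$.

(b) Let $u\in C\cap B(v,t)$ and let $e$ be an edge of $C$. The path $C-e$
contains $u$ and has length at most $2h-1$. So some endpoint of $e$ is within
distance $h-1$ of $u$, and thus within $h+t-1$ of $v$.
\end{proof}

\section{The subquadratic approximation}\label{sec:main}
In this section we prove Theorem~\ref{thm:main} by analyzing
Algorithm~\ref{alg:main}. We call one execution of the body of its while loop a
\emph{round}.

\begin{algorithm}[ht]
\DontPrintSemicolon
\caption{Girth approximation with parameter $k$}\label{alg:main}
$x\gets\floor{n^{1/k}}$, \ $t\gets x$\;
\ForEach{$v\in V$}{
  \While{$v\in H$ and $F(v,t)$ has at least $x$ edges}{
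    \eIf{$\BFS(v)$ returns a cycle of length at most $2k(t-1)+4$}{
      $t\gets t-1$\;
    }{
      delete the nodes of $B(v,t)$ from $H$\;
    }
  }
}
\ForEach{$v\in H$}{run $\BFS(v,x^{k-1})$\;}
\Return the shortest cycle found by any of the searches\;
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $C$ be a shortest cycle of $G$. Put $h=\ceil{g/2}$ and
$s=\ceil{\frac{h}{k-1}}=\ceil{\frac{g}{2(k-1)}}$. We must show that some search
returns a cycle of length at most $2h+2s$. The threshold in the algorithm is
chosen so that, for every integer $t$,
\begin{equation}\label{eq:threshold}
  t\le s
  \quad\Longleftrightarrow\quad (k-1)(t-1)+1\le h
  \quad\Longleftrightarrow\quad 2k(t-1)+4\le 2h+2t .
\end{equation}

\emph{Case 1: some round lowers $t$ from a value $t\le s$.}
By~\eqref{eq:threshold}, the cycle found in this round has length at most
$2k(t-1)+4\le 2h+2t\le 2h+2s$.

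\emph{Case 2: some round deletes a node of $C$.}
When the first such round starts, $C$ lies in $H$ and meets $B(v,t)$. By
Lemma~\ref{lem:bfs} the search returns a cycle of some length $\ell\le 2h+2t$.
Since the ball is deleted, $\ell>2k(t-1)+4$. Now~\eqref{eq:threshold} gives
$t\le s$, and so $\ell\le 2h+2s$.

\emph{Case 3: neither happens.}
Consider $H$ and $t$ after the first pass. Then $C$ lies in $H$, and $t\ge s$ or
$t=x$. Every $v\in H$ satisfied $\abs{B(v,t)}\le x$ when its while loop ended,
and it still does because $H$ and $t$ only shrink. A ball of radius $x$ with at
most $x$ nodes is a whole component. Thus, whether $t\ge s$ or $t=x$, we have
$\abs{B(v,s)}\le x$ for all $v\in H$. Increasing the radius of any ball by $s$
therefore multiplies its size by at most $x$, and for $u\in C$ we get
\[
  \abs{B(u,h)}\le\abs{B(u,(k-1)s)}\le x^{k-1}.
\]
By Lemma~\ref{lem:bfs}, $\BFS(u,x^{k-1})$ returns a cycle of length at most $2h$.

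We turn to the running time. Since $F(v,0)$ has no edges, every round starts
with $t\ge1$, so at most $x\le n^{1-1/k}$ rounds lower $t$. In any other round
$F(v,t+1)$ is a tree, by Lemma~\ref{lem:bfs}(a) and $2t+2\le 2k(t-1)+4$. This
tree contains all the edges that the round deletes, so there are fewer than $n$
of them. Its subtree $F(v,t)$ has at least $x$ edges, so the round deletes at
least $x+1>n^{1/k}$ nodes. Hence there are at most $2n^{1-1/k}$ rounds in all,
and each costs $O(n)$. The loop condition is tested $O(n)$ times, each time in
$O(x)$ steps by an ordinary BFS that stops at depth $t$ or at its $x$th distinct
edge. The second pass costs $O(nx^{k-1})$. All three totals are $O(n^{2-1/k})$.
\end{proof}

\section{The trade-off for arbitrary exponents}\label{sec:general}
We now prove Theorem~\ref{thm:general}, within the framework of guessing and
ball growing from~\cite{KRSVZ22}. The additional step is
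identity~\eqref{eq:product}, a multiplicative form of the double counting
familiar from Problem~2 of the 1977 International Mathematical Olympiad.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $y=\ceil{n^{1/c}}$. For an integer $h\ge1$ put $t=\ceil{(c-1)h}$, so that
$y^t\ge(n/y)^h$. Call a cycle \emph{short} if its length is at most
$2(h+t)=2\ceil{ch}$. We describe a test that runs in $O(ny)$ time and either
finds a short cycle or proves that $g>2h$.

While $H$ is non-empty, pick a node $v\in H$ and write $b_i=\abs{B(v,i)}$. Run
$\BFS(v)$ level by level, scanning at most the edges of $F(v,h+t-1)$. If it
finds a cycle, that cycle is short and the test ends. If it exhausts the
component of $v$, that component is a tree and we delete it. If it completes
$F(v,i+h)$ for some $0\le i<t$ with $b_{i+h}\le y\,b_i$, we stop it at once and
delete $B(v,i)$.

Suppose that none of this happens. Then
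\begin{equation}\label{eq:product}
  \prod_{j=0}^{h-1}\frac{b_{j+t}}{b_j}
  =\prod_{i=0}^{t-1}\frac{b_{i+h}}{b_i}
  >y^t\ge\left(\frac ny\right)^{h},
\end{equation}
where the equality holds because clearing denominators gives
$b_0b_1\cdots b_{h+t-1}$ on both sides. So $b_{j+t}>(n/y)\,b_j$ for some $j<h$.
Assign each node of $B(v,j+t)$ to its nearest ancestor in the BFS tree that lies
in $B(v,j)$, possibly itself. In $O(n)$ time this yields a node $w$ that is
assigned more than $n/y$ nodes, all of them in $B(w,t)$. Run $\BFS(w)$. If it
returns a short cycle, the test ends. Otherwise $F(w,h+t)$ is a tree by
Lemma~\ref{lem:bfs}(a), and we delete $B(w,t)$.

A ball $B(z,r)$ is deleted only when $F(z,r+h)$ is a tree. By
Lemma~\ref{lem:bfs}(b) it then meets no cycle of $H$ of length at most $2h$. So
if $H$ becomes empty, then $g>2h$. The tree also contains all the deleted edges.
Hence an iteration that deletes $B(v,i)$ costs $O(b_{i+h})=O(y\,b_i)$, one that
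deletes $B(w,t)$ costs $O(n)$, and one that deletes a component costs time
linear in its size. In each case this is $O(y)$ per deleted node. An iteration
that ends the test costs $O(n)$, so the test takes $O(ny)$ time.

The test finds a cycle for $h=n$, and $g>2h$ is trivial for $h=0$. We use binary
search, undoing the changes to the graph after each test. After $O(\log n)$
tests we have a value $h$ for which the test finds a cycle and $g>2(h-1)$. Then
$h\le\ceil{g/2}$, and the cycle has length at most $2\ceil{c\ceil{g/2}}$.
\end{proof}

\section{Conclusion and open problems}
The trade-off of Dahlgaard, Knudsen and St\"ockel follows, without logarithmic
factors, from two passes of truncated searches and one decreasing counter. The
counter is affordable because it starts at $n^{1/k}\le n^{1-1/k}$. We do not
know whether an equally simple rule removes the binary search from
Theorem~\ref{thm:general} for all $c$. Our proofs leave the known exponents
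unchanged, and they do not address the question from~\cite{RW12,DKS17} of
whether a purely multiplicative factor below $2$ is possible in truly
subquadratic time.

\begin{thebibliography}{9}

\bibitem{DKS17}
S.~Dahlgaard, M.~B.~T. Knudsen and M.~St\"ockel.
New subquadratic approximation algorithms for the girth.
arXiv:1704.02178, 2017.

\bibitem{IR78}
A.~Itai and M.~Rodeh.
Finding a minimum circuit in a graph.
\emph{SIAM Journal on Computing}, 7(4):413--423, 1978.

\bibitem{K26}
A.~Kadria.
Deterministic girth approximation in weighted undirected graphs.
arXiv:2610.13452, 2026.

\bibitem{KRSVZ22}
A.~Kadria, L.~Roditty, A.~Sidford, V.~Vassilevska Williams and U.~Zwick.
Algorithmic trade-offs for girth approximation in undirected graphs.
In \emph{Proc.\ SODA}, 2022.

\bibitem{KRV26}
A.~Kadria, L.~Roditty and V.~Vassilevska Williams.
Tighter bounds for weighted and unweighted shortest cycle approximation.
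In \emph{Proc.\ ESA}, 2026. arXiv:2607.00938.

\bibitem{LL09}
A.~Lingas and E.-M. Lundell.
Efficient approximation algorithms for shortest cycles in undirected graphs.
\emph{Information Processing Letters}, 109(10):493--498, 2009.

\bibitem{RT26}
L.~Roditty and P.~Trabelsi.
New algorithms for girth and cycle detection.
In \emph{Proc.\ SWAT}, 2026. arXiv:2507.02061.

\bibitem{RW12}
L.~Roditty and V.~Vassilevska Williams.
Subquadratic time approximation algorithms for the girth.
In \emph{Proc.\ SODA}, 2012.

\end{thebibliography}

\end{document}
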